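\documentclass[12pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\C{\mathbb C}\def\Z{\mathbb Z}\def\R{\mathbb R}\def\K{\mathbb K}
\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\s{\mathbf s}
\def\Hom{{\rm Hom}}\def\Ext{{\rm Ext}}\def\Aut{{\rm Aut}}\def\Ad{{\rm Ad}}
\def\ind{{\rm ind}}\def\init{{\rm in}}\def\wd{{\rm wd}}\def\Mod{{\rm Mod}}
\def\codeg{{\rm codeg}}\def\add{{\rm add}}\def\tr{{\rm tr}}
\def\oqgmn{\mathcal O_q(G(m,n))}
\newcommand{\sh}[1]{\langle #1\rangle}

\title{The symmetries of the localised quantum grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\footnotesize
We find all symmetries of the quantum grassmannian with its consecutive minors inverted. For transcendental $q$, every isomorphism between cocycle twists of this algebra permutes the quantum cluster variables, up to units. The same is true of every automorphism of the open positroid stratum of the classical grassmannian, regarded merely as an algebraic variety. Modulo rescalings, the symmetries are generated by the cycling of columns, the Marsh--Scott map, one braid move and, classically, a reflection. The quantum symmetries form a central extension of the mapping class group of a marked sphere by a finite cyclic group.
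\end{abstract}

\noindent{\em 2020 Mathematics subject classification:} 16T20, 16W20, 13F60, 14M15, 16G50.

\medskip\noindent{\em Key words:} Quantum grassmannian, cocycle twist, automorphism group, positroid variety, cluster modular group.

\section{Introduction}

Cycling the columns of an $m\times n$ matrix is a symmetry of the grassmannian $G(m,n)$ which does not survive quantisation. Launois and Lenagan, \cite{ll}, recovered it as an isomorphism onto $\oqgmn$ from a cocycle twist of that algebra, and Allman and Grabowski, \cite{ag}, extended their construction to the dihedral group. More symmetries appear when the consecutive minors are inverted, that is, on the open positroid stratum. There is the map of Marsh and Scott, \cite{ms}, and there is Fraser's action of a braid group on $d=\gcd(m,n)$ strands, \cite{fra}. Chang, Huang and Li, \cite{chl}, quantised the braid action, subject to a conjecture on the quantum Pl\"ucker relations. All these maps permute the cluster variables up to units. Fraser computed the group of such permutations for $G(3,9)$ and $G(4,8)$, and made a conjecture about the general case, \cite[Conjecture 8.2]{fra}.

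A more basic question is whether the algebra has symmetries that pay no attention to its cluster structure. Automorphism groups are known for quantum matrices, \cite{yak}, and for the unlocalised quantum grassmannian, \cite{ll2}; there the group is a finite extension of a torus. After localisation the discrete part can be infinite, and the natural comparison is with the theorem of March\'e and Simon, \cite{msi}, on $SL_2$ character varieties. Our main result, Theorem~\ref{main}, is that no such symmetries exist. Every isomorphism between cocycle twists of the localised quantum grassmannian permutes the cluster variables up to units, and so does every algebraic automorphism of the open positroid stratum. No grading, Poisson structure or positivity is assumed to be preserved. The group $\Gamma$ of quiver-preserving permutations that occur fits into a central extension
\[
1\longrightarrow \Z/(2n/d)\longrightarrow\Gamma\longrightarrow\Mod(S)\longrightarrow1,
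\]
where $S$ is a sphere with $d$ punctures and cone points of orders $m/d$ and $(n-m)/d$, see Theorem~\ref{gamma}. This also settles the questions of generation and faithfulness raised by Fraser. For example, when $d=1$ the torus-invariant subalgebra has exactly $2n$ automorphisms in the quantum case and $4n$ in the classical case.

The obstacle is that the image of a cluster under an arbitrary automorphism need not, a priori, be reachable by mutations. In Sections 3--5 we show that it always comes from a rigid module of the Jensen--King--Su category, \cite{jks}. We compare valuations, in the spirit of \cite{msi} and of Cao's $F$-invariant, \cite{cao}, and we prove that the cluster scattering diagram detects every semistable module. The latter uses the counting methods of \cite{rei,bbs}; a cohomological relative of Lemma~\ref{product} is in \cite{ar}. In Sections 6 and 7 we turn modules into curves on the Milnor fibre of $x^m-y^{n-m}$, a variant of the dictionary in \cite{hkk}, and classify the modules with the fewest self-extensions. For other work relating quiver mutation to the monodromy of curve singularities, see \cite{cas}.

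\section{Basic definitions}

Set $a:=m$, $b:=n-m$, $d:=\gcd(a,b)$ and $r:=(a-1)(b-1)$. We assume that $a,b\geq3$ and $n\geq7$; the remaining grassmannians are of finite cluster type. We treat two cases together. In the {\em classical case}, $\K=\C$ and $q=1$. In the {\em quantum case}, $q$ is an indeterminate and $\K$ is the algebraic closure of $\C(q)$. Let $A$ be the $\K$-algebra obtained from $\oqgmn$ by inverting the $n$ consecutive minors. It is graded by the lattice $P\subset\Z^n$ spanned by the contents $\sum_{i\in I}e_i$ of the minors $[I]$. A {\em twist} of $A$ is obtained by multiplying the product of elements of contents $p,p'$ by $q^{\beta(p,p')}$, where $\beta$ is a rational bilinear form, which may be taken to be skew.

The algebra $A$ is a (quantum) cluster algebra, \cite{sco,gl}. A seed $\s$ has mutable variables $u_1,\dots,u_r$ and $n$ frozen variables, the consecutive minors. Its exchange matrix is an injection $B:\Z^r\to\Z^{r+n}$ whose image is the kernel of the content map. The algebra $A$ lies in the torus of $\s$, which has a basis $u^\mu$, for $\mu\in\Z^{r+n}$, with $u^\mu u^\nu=v^{\Lambda(\mu,\nu)}u^{\mu+\nu}$. Here $v=q^{\pm1}$, and the skew form $\Lambda$ satisfies
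\begin{equation}\label{compat}
\Lambda(\mu,B\gamma)=\sum_{k\leq r}\mu_k\gamma_k .
\end{equation}
Twisting adds to $\Lambda$ a skew form on $P$, and all solutions of \eqref{compat} arise in this way. We write $Y^\gamma:=u^{B\gamma}$ and $Y_k:=Y^{e_k}$. The units of $A$ are the nonzero scalar multiples of the frozen monomials. In the classical case ${\rm Spec}\,A$ is smooth, the cluster tori cover it outside codimension two, and $\Lambda$ defines a Poisson bracket on $A$.

The {\em cluster modular group} $\Gamma$ consists of the permutations of the mutable cluster variables that preserve clusters and their mutable quivers. It is the same in the two cases. The {\em reflection}, which reverses the order of the columns, reverses all quivers.

Let $\cC$ be the stable category of $\Z/n$-graded maximal Cohen--Macaulay modules over $\C[[x,y]]/(x^a-y^b)$, where $x,y$ have degrees $1,-1$. We recall the following facts.

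\medskip\noindent(C1) The category $\cC$ is $2$-Calabi--Yau. Its reachable indecomposable rigid objects $X$ correspond to the mutable cluster variables $u_X$, and the rank one modules correspond to the minors, \cite{jks}. A rigid sum of $r$ distinct rank one modules is a reachable cluster-tilting object, \cite{jks,ops}.

\medskip\noindent(C2) The sum $T$ of the ideals $(x^i,y^j)$, for $0<i<a$ and $0<j<b$, gives a seed $\s_0$. Its quiver $Q$ has vertices $(i,j)$ and arrows $(i,j)\to(i+1,j)$, $(i,j)\to(i,j+1)$ and $(i+1,j+1)\to(i,j)$. Let $W$ be the signed sum of the triangles of $Q$. Then $J:={\rm End}(T)$ is the Jacobian algebra, and $\cC$ is the cluster category, of $(Q,W)$, \cite{jks,art}. Every element of $\Gamma$ is induced by a triangle autoequivalence of $\cC$, \cite{cz}.

\medskip\noindent(C3) A rigid object $X$ is the cone of a generic map $T_1\to T_0$ in $\add\,T$, and is determined by its index $\ind X:=[T_0]-[T_1]\in\Z^r$. Under mutation of $T$, indices change by the tropical mutation rule, \cite{dk}. The classical Laurent polynomial
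\begin{equation}\label{cc}
\psi_X=u^{\mu}\sum_\gamma\chi\bigl({\rm Gr}_\gamma\Hom(T,X[1])\bigr)Y^\gamma ,
\end{equation}
where $\mu$ has mutable part $\ind X$, is given by the corresponding formula in every seed, up to a frozen monomial, \cite{pla}. If $X$ is reachable, then $\psi_X$ is the classical cluster monomial $u_X$, and the quantum cluster monomial involves exactly the same exponents, \cite{dav}.

\medskip
Let $\rho\in\Gamma$ be the cycling of columns and let $\tau\in\Gamma$ be the central element induced by $[1]$. Then $\tau$ comes from the Marsh--Scott map, normalised to be an automorphism of the classical algebra $A$, \cite{ms,mus,ckp}.

For $d>1$, Fraser's automorphism replaces each pair of columns $(v_p,v_{p+1})$ with $p\equiv0\pmod d$ by a pair $(v_{p+1},w_p)$ with $v_{p+1}\wedge w_p=v_p\wedge v_{p+1}$, \cite[Theorem 5.3]{fra}. Let $\sigma\in\Gamma$ be the pull-back along its inverse. Put $I_j:=\{j\}\cup\{j+2,\dots,j+m\}$. Substitution gives the following rule.

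\medskip\noindent(C4) If $j\not\equiv0\pmod d$, then $\sigma[I_j]$ is obtained from $[I_j]$ by replacing $j$ with $j-1$ when $j\equiv1$, and $j+2$ with $j+1$ when $j\equiv-1$. If $j\equiv0$, then $\sigma[j+1,\dots,j+m-1,j+m+1]=[I_j]$.

\section{Comparing two cluster structures}

Fix an isomorphism $\varphi:A'\to A$ between two twists of our algebra; we keep the name $A$ for the target. The images under $\varphi$ of the seeds of $A'$ are called {\em $z$-seeds}, and their variables are written $z_i$.

A linear form $w$ on $\R^{r+n}$ defines a {\em monomial valuation} of a seed $\s$ by $w(\sum c_\mu u^\mu):=\min\{w(\mu)\mid c_\mu\neq0\}$. Set $\theta_\s(w):=(w(Y_1),\dots,w(Y_r))$. Call $w$ {\em generic} if it is injective on $\Z^{r+n}$. Each nonzero $f$ then has a leading exponent $\init_wf$. As $w$ varies, $\init_wf$ runs through the vertices of the Newton polytope of $f$. A prime denotes the corresponding notion for a $z$-seed.

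\begin{lemma}\label{compare}
{\rm(a)} All seeds and all $z$-seeds have the same monomial valuations.

{\rm(b)} The two content gradings of $A$ have the same homogeneous components.

{\rm(c)} In the classical case, compose $\varphi$ with the reflection if necessary. Then each $z$-seed carries a form $\Lambda'$ satisfying \eqref{compat} such that $\Lambda(\init_wf,\init_wf')=\Lambda'(\init'_wf,\init'_wf')$ for all generic $w$.
\end{lemma}

\begin{proof}
(a) Let $w$ be a generic monomial valuation of a $z$-seed, and set $\mu_i:=\init'_wu_i$. It is enough to prove that the $\mu_i$ are linearly independent. Indeed, $w$ is then monomial in the $u_i$, and the general case follows by continuity and symmetry. Comparison of value groups also shows that the $\mu_i$ form a basis of $\Z^{r+n}$.

In the quantum case, $\Lambda'(\mu_i,\mu_j)=\Lambda(e_i,e_j)$. A relation $\sum\nu_i\mu_i=0$ therefore puts $\nu$ in the kernel of $\Lambda$, so $u^\nu$ is frozen by \eqref{compat}. It is a unit, hence a monomial in the $z_i$, and its exponent is zero. So $\nu=0$.

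In the classical case, $\bigwedge d\log u_i$ is independent of the seed up to sign. It is therefore a nowhere vanishing form on ${\rm Spec}\,A$, as is $\bigwedge d\log z_i$. Their ratio is a unit, and equals $\det(\mu_i)$ plus terms of positive valuation. A monomial whose valuation is nonnegative for all generic $w$ is constant. Hence $\det(\mu_i)\neq0$.

(b) Let $\delta$ be the derivation given by a linear form on the second grading group. Then $w(\delta f)\geq w(f)$ for all monomial $w$. The Laurent polynomial $u_i^{-1}\delta u_i$ thus has nonnegative valuation for all $w$, so it is a scalar. As this holds in every seed, the exchange relations give $\delta Y_k=0$; that is, $\delta$ comes from the first grading. The converse follows by symmetry.

(c) In the quantum case, take the form of $A'$; both sides then record the commutation of leading terms. In the classical case, the argument of (b) shows that $\{z_i,z_j\}/z_iz_j$ is a constant $\Lambda'(e_i,e_j)$ in every $z$-seed, and the two sides agree. The exchange relations give $\Lambda'(e_i,Be_k)=\kappa_k\delta_{ik}$. By skew-symmetry and the connectedness of $Q$, all $\kappa_k$ have the same value $\kappa$. Now $\varphi$ acts on the lattice of brackets that are log-canonical in every seed with integer coefficients. By (b), it preserves the sublattice with $\kappa=0$, which consists of skew forms on $P$. It acts on the rank one quotient by $\pm1$, and the reflection acts by $-1$.
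\end{proof}

From now on we assume that (c) holds. Let $f=z^\alpha$ be a cluster monomial of a $z$-seed. Denote by $w_f$ and $\bar w_f$ the monomial valuations $\Lambda'(-,\alpha)$ and $-\Lambda'(-,\alpha)$ of that $z$-seed.

\begin{lemma}\label{pointed}
In every seed $\s$, the expansion of $f$ has exponents $\deg_\s f$ and $\codeg_\s f$ such that all its exponents lie in $\deg_\s f+B\Z_{\geq0}^r$ and in $\codeg_\s f-B\Z_{\geq0}^r$. As monomial valuations of $\s$,
\[
w_f=\Lambda(-,\deg_\s f),\qquad \bar w_f=-\Lambda(-,\codeg_\s f).
\]
In particular, $-\theta_\s(w_f)$ is the mutable part of $\deg_\s f$.
\end{lemma}

\begin{proof}
Let $u^\nu$ be a cluster monomial of $\s$. With $w$ running over the generic valuations, Lemma~\ref{compare} gives
\[
w_f(u^\nu)=\min_w\Lambda'(\init'_wu^\nu,\alpha)=\min_w\Lambda(\nu,\init_wf).
\]
The left side is additive in $\nu$. So a single exponent of $f$ minimises all the forms $\Lambda(e_k,-)$ with $k\leq r$. As $f$ is homogeneous, \eqref{compat} shows that this is the required $\deg_\s f$. The formula for $w_f$ follows. For $\bar w_f$, use maxima instead.
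\end{proof}

\section{Counting representations}

Let $\chi$ be the Euler form of $Q$ and put $\lambda(\beta,\gamma):=\chi(\beta,\gamma)-\chi(\gamma,\beta)$. Our conventions are such that, in the seed $\s_0$, we have $Y^\beta Y^\gamma=v^{-\lambda(\beta,\gamma)}Y^{\beta+\gamma}$. For the moment, let $v^2$ be the cardinality of a finite field with a nontrivial additive character $\epsilon$. To a representation $M$ of $Q$ of dimension $\gamma$ over this field, attach the weight
\[
v^{\chi(\gamma,\gamma)}\,\epsilon(\tr W(M))\,Y^\gamma/|\Aut M| .
\]
As $\tr W$ is additive on short exact sequences, this defines a homomorphism from the Hall algebra of $Q$, with quotients written on the left, as in \cite{rei}. Let $\cE$ be the sum of all the weights.

For $\theta\in\R^r$, call $M$ {\em $\theta$-semistable} if $\theta(M)=0$ and $\theta(M')\geq0$ for all $M'\subseteq M$. Harder--Narasimhan filtrations give
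\[
\cE=\cE^+_\theta\,\cE^0_\theta\,\cE^-_\theta .
\]
The nonconstant terms $Y^\gamma$ of the three factors have $\theta(\gamma)$ positive, zero and negative, respectively, and this property determines the factors. The middle one is the sum of the weights of the $\theta$-semistable representations.

Let $\mathbb E(Y):=\sum_kv^{-k^2}Y^k/\prod_{i\leq k}(1-v^{-2i})$ be the quantum dilogarithm.

\begin{lemma}\label{product}
There is a maximal green sequence for $Q$, with $c$-vectors $c_1,c_2,\dots$, such that $\cE=\mathbb E(Y^{c_1})\mathbb E(Y^{c_2})\cdots$.
\end{lemma}

\begin{proof}
For each $j$, the vertices $(i,j)$ span a quiver of type $A_{a-1}$, which we call column $j$. Order its indecomposables $M_\alpha$ so that $\Hom(M_\alpha,M_{\alpha'})=0$ for $\alpha>\alpha'$ and $\Ext^1(M_\alpha,M_{\alpha'})=0$ for $\alpha\leq\alpha'$. For $p=(\alpha,j)$, let $M_p$ be $M_\alpha$ placed in column $j$, and let $c_p$ be its dimension vector. Order the pairs $p$ lexicographically.

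A $J$-module has columns $V_j$. Its horizontal arrows are homomorphisms $V_j\to V_{j+1}$, and its diagonal arrows define linear forms on $\Ext^1(V_j,V_{j+1})$. It follows that the summands $M_{\alpha'}$ with $\alpha'\geq\alpha$ span a submodule, and that the diagonal arrows vanish on the successive quotients. Thus every $J$-module is filtered by sums of the $M_p$, with the larger $p$ at the bottom. Also, $\Hom(M_{p'},M_p)=0$ for $p'>p$. So the $M_p$ are the brick labels of a maximal chain of torsion classes, and the $c_p$ are the $c$-vectors of a maximal green sequence, \cite{dek}.

To compute $\cE$, first sum over the diagonal arrows. This forces the horizontal arrows to be homomorphisms. Write $\eta:=\dim\Hom+\dim\Ext^1$. If $M_p$ occurs $k_p$ times in the columns, the total coefficient is
\[
v^{-\sum_j\eta(V_j,V_j)+\sum_j\eta(V_j,V_{j+1})}\Big/\prod_p\prod_{i\leq k_p}(1-v^{-2i}).
\]
Let $\sh{\alpha,\alpha'}$ be the Euler form of a column. For $p=(\alpha,j)$ and $p'=(\alpha',j')$, the number $\lambda(c_p,c_{p'})$ is $\sh{\alpha,\alpha'}-\sh{\alpha',\alpha}$ if $j'=j$, and is $-\sh{\alpha,\alpha'}$ if $j'=j+1$. Moreover, $\eta(M_\alpha,M_{\alpha'})$ is $\sh{\alpha,\alpha'}$ for $\alpha\leq\alpha'$, and $-\sh{\alpha,\alpha'}$ otherwise. So the exponent of $v$ is $-\sum k_p^2-\sum_{p<p'}\lambda(c_p,c_{p'})k_pk_{p'}$, as it is in the ordered product.
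\end{proof}

We may therefore regard $v$ as an indeterminate again. The series $\cE$ and its factors lie in the group obtained by exponentiating the elements $Y^\gamma/(v-v^{-1})$, with coefficients regular at $v=1$. Conjugation by them, written $\Ad$, thus makes sense in the classical case too.

The green sequence ends at the seed $\s_1$ of $T[1]$. It identifies the torus of $\s_1$ with that of $\s_0$ by a monomial map that preserves $\Lambda$ and inverts each $Y_k$. Let $f_0$ and $f_1$ denote the expansions of $f$ in $\s_0$ and $\s_1$. The factorisation of mutations into monomial maps and dilogarithms, \cite{kel}, gives
\begin{equation}\label{dt}
f_0=\Ad(\cE)f_1 .
\end{equation}
Also, the $\cE^0_\theta$ are the wall functions of the quantum cluster scattering diagram, \cite{ghkk,dm}.

\begin{proposition}\label{walls}
Let $\Omega\subseteq\R^r$ be open. Suppose that $\Ad(\cE^0_\theta)$ is trivial for all $\theta\in\Omega$, either for indeterminate $v$ or at $v=1$. Then no nonzero $J$-module is $\theta$-semistable for any $\theta\in\Omega$.
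\end{proposition}

\begin{proof}
By the positivity theorem of Davison and Mandel, \cite{dm}, the lowest term of a nontrivial wall function at a general point of a wall has its coefficient in $(v-v^{-1})^{-1}\Z_{\geq0}[v^{\pm1}]$. So the quantum and classical diagrams have the same support. In either case, then, $\cE^0_\theta=1$ on $\Omega$.

Suppose that some $J$-module of dimension $\beta\neq0$ is $\theta$-semistable, where $\theta\in\Omega$. Fix a space $V$ of large dimension $e$. Let $\mathcal M_\beta$ parametrise the $\theta$-semistable representations $M$ of $Q$ of dimension $\beta$, equipped with linear maps $M_i\to V$ that kill no nonzero subrepresentation $M'$ with $\theta(M')=0$. This is a smooth variety, projective over the affine quotient of the representation space, \cite{er}. Over a finite field, set $n_\beta:=\sum_{p\in\mathcal M_\beta}\epsilon(\tr W(p))$. Split off the largest such $M'$ from an arbitrarily framed semistable representation. This gives
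\[
\cE^0_\theta(v^{2e}Y)=\Bigl(\sum_\beta v^{\chi(\beta,\beta)}n_\beta Y^\beta\Bigr)\cE^0_\theta(Y).
\]
Hence $n_\beta=0$ over every finite field.

On the other hand, let the multiplicative group act on $\mathcal M_\beta$ by scaling the diagonal arrows. Limits at $0$ exist, by projectivity over the affine quotient, and $\tr W$ has weight one. By the theorem of Bia\l ynicki-Birula, the points with a given limit $p$ form an affine space with a linear action of positive weights. On this space $\tr W$ is a linear function, namely its differential at $p$. The space therefore contributes a positive number to $n_\beta$ if $p$ is a critical point of $\tr W$, and zero otherwise. Our $J$-module specialises to a critical point over some finite field, and its limit is a fixed critical point. So $n_\beta>0$ over that field, a contradiction.
\end{proof}

\section{Isomorphisms produce rigid modules}

For homogeneous $f\neq0$ and $\theta\in\R^r$, choose a linear form $w$ with $w\circ B=\theta$, and define the {\em width}
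\[
\wd_\theta(f):=\max\{w(\mu)\mid u^\mu\text{ occurs in }f_1\}-\min\{w(\mu)\mid u^\mu\text{ occurs in }f_0\}.
\]
This does not depend on the choice of $w$.

\begin{lemma}\label{thin}
Suppose that $\wd_\theta(f)=0$ on an open convex set $\Omega$. Then there is an exponent $\mu$ such that, for all $\theta\in\Omega$, the element $f_0$ is a scalar multiple of $\Ad(\cE^+_\theta)u^\mu$, and $\Ad(\cE^0_\theta)$ fixes $u^\mu$.
\end{lemma}

\begin{proof}
The maximum is convex in $w$ and the minimum is concave. They agree, so both are linear, and each is attained at a single exponent. By \eqref{dt},
\[
\Ad(\cE^+_\theta)^{-1}f_0=\Ad(\cE^0_\theta\cE^-_\theta)f_1 .
\]
The left side is the $w$-minimal term of $f_0$ plus terms on which $w$ is larger. The right side is the image under $\Ad(\cE^0_\theta)$ of the $w$-maximal term of $f_1$, plus terms on which $w$ is smaller. The additional terms must all vanish, and the result follows.
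\end{proof}

\begin{lemma}\label{ext}
If $X,X'$ are rigid, then $\wd_{-\ind X}(\psi_{X'})=\dim\Ext^1(X,X')$.
\end{lemma}

\begin{proof}
The triangle $T_1\to T_0\to X$ gives a two-term presilting complex $U$ over $J$. For any module $M$, we have $\ind X\cdot\underline{\dim}\,M=\dim\Hom(U,M)-\dim\Hom(U,M[1])$. Over the submodules of $M$, the maximum of this expression is $\dim\Hom(U,M)$, attained at the trace of $H^0U$. Over the quotients of $M$, its minimum is therefore $-\dim\Hom(U,M[1])$.

Apply \eqref{cc} in $\s_0$ and $\s_1$. The exponents of the two expansions of $\psi_{X'}$ are $\mu+B\gamma$, with $\gamma$ coming from the submodules of $\Hom(T,X'[1])$ and from the quotients of $\Hom(T,X')$, respectively. An extreme $\gamma$ comes from a unique submodule, so has coefficient $1$. The width is thus
\[
\dim\Hom(U,\Hom(T,X'[1]))+\dim\Hom(U,\Hom(T,X')[1]).
\]
Applying $\Hom(-,X'[1])$ to the triangle identifies this with $\dim\Ext^1(X,X')$.
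\end{proof}

\begin{theorem}\label{rigid}
To each reachable indecomposable rigid object $X$ one can attach a nonzero rigid object $\Phi X$, whose index is the mutable part of $\deg_{\s_0}\varphi(u_X)$. The map $\Phi$ is injective, and has the following properties.

{\rm(a)} $\dim\Ext^1(\Phi X,\Phi X')\leq\dim\Ext^1(X,X')$.

{\rm(b)} $\Phi(X[1])=(\Phi X)[1]$.

{\rm(c)} If $\Phi X$ is reachable, then $\varphi(u_X)$ is a unit multiple of $u_{\Phi X}$.
\end{theorem}

\begin{proof}
Fix a $z$-seed and a cluster monomial $f=z^\alpha$ of it. By \eqref{dt}, $f_0$ and $f_1$ have the same lowest exponent. Since the $Y_k$ are inverted in passing to $\s_1$, this says that $\codeg_{\s_1}f=\deg_{\s_0}f$. By Lemma~\ref{pointed}, the linear form defining $\bar w_f$ in $\s_1$ is therefore the negative of the one defining $w_f$ in $\s_0$. So, for homogeneous $f'\in A$,
\begin{equation}\label{spread}
\wd_{\theta_{\s_0}(w_f)}(f')=-\bar w_f(f')-w_f(f').
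\end{equation}
The right side is the length of the range of $\Lambda'(-,\alpha)$ on the exponents of $f'$ in the $z$-seed. In particular, it is zero for $f'=z_i$.

By Lemma~\ref{compare}(b), the vector $\theta_{\s_0}(w_f)$ determines the values of $w_f$ on all fractions of content zero, and hence the mutable part of $\alpha$. It also depends linearly on $\alpha$. So the vectors $\theta_{\s_0}(w_{z_k})$, for $k\leq r$, span an open simplicial cone $\Omega$, on which every $z_i$ has width zero. By Lemma~\ref{thin}, for $\theta\in\Omega$, we have
\begin{equation}\label{zi}
z_i\in\K^*\cdot\Ad(\cE^+_\theta)u^{\deg z_i},
\end{equation}
and $\Ad(\cE^0_\theta)$ fixes each $u^{\deg z_i}$. These $r+n$ exponents are linearly independent, so $\Ad(\cE^0_\theta)$ is trivial. By Proposition~\ref{walls}, the cone $-\Omega$ meets no wall of $J$. It is therefore contained in the cone of a two-term silting complex, \cite[Theorem 3.17]{asai}; that is, in the cone spanned by the indices of the summands of a cluster-tilting object $T'$, \cite{air}. For $z_k=\varphi(u_X)$, let $\Phi X$ be the object of $\add\,T'$ with the stated index. By (C3), it does not depend on the $z$-seed. The index determines $\theta(w_{z_k})$ in every $z$-seed, so $\Phi$ is injective.

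By Lemma~\ref{ext}, $\psi_{\Phi X}$ has width zero on $\Omega$. Lemma~\ref{thin} then shows that, up to a unit, it is the specialisation of \eqref{zi} at $v=1$. Hence
\[
\wd_\theta(\psi_{\Phi X})\leq\wd_\theta(\varphi(u_X))\quad\text{for all }\theta.
\]
If $\Phi X$ is reachable, the same reasoning applies to $u_{\Phi X}$, by (C3), and this proves (c).

For (a), take $f=\varphi(u_X)$ and $f'=\varphi(u_{X'})$ in \eqref{spread}, using a seed that contains $u_X$. By \eqref{compat} and \eqref{cc}, the right side is $\dim\Hom(X,X'[1])$. The left side is at least $\wd_{-\ind\Phi X}(\psi_{\Phi X'})$, which is computed by Lemma~\ref{ext}.

For (b), take $f=\varphi(u_X)$ and $f'=\varphi(u_{X[1]})$. In a seed containing $u_X$, the indices of $X$ and $X[1]$ are opposite. So $w_{f'}$ and $\bar w_f$ agree on fractions of content zero, and
\[
\theta_{\s_1}(w_{f'})=\theta_{\s_1}(\bar w_f)=\theta_{\s_0}(w_f).
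\]
The vectors $-\theta_\s(w)$ mutate by the same tropical rule as indices. Thus the index of $\Phi(X[1])$ with respect to $T[1]$ is the index of $\Phi X$ with respect to $T$, and (b) follows.
\end{proof}

\section{Reduction modulo $xy$}

Let $L$ be the abelian group generated by degrees $x,y$, subject to $ax=by=:c$, and put $t:=x+y$. Let $\cD$ be the homotopy category of $L$-graded matrix factorisations of $x^a-y^b$, which is also the graded singularity category. Write $M\sh l$ for $M$ with its degrees raised by $l$. Then $\sh c=[-2]$, and the Serre functor is $\sh t[2]$. As $L/\Z t=\Z/n$, there is an exact functor $\pi:\cD\to\cC$ with
\[
\Hom(\pi M,\pi M')=\bigoplus_{s\in\Z}\Hom(M,M'\sh{st}).
\]

Every rigid object lifts to $\cD$. Indeed, $T$ lifts, so $\C^*$ acts on the space of maps $T_1\to T_0$ in (C3), and it preserves the dense orbit of $\Aut\,T_0\times\Aut\,T_1$. The stabiliser in the semidirect product of a point of this orbit therefore surjects onto $\C^*$. A suitable one-parameter subgroup of the stabiliser regrades the summands so that the map is homogeneous.

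Set $\bar L:=L/\Z c=\Z/a\times\Z/b$, and let $H\subseteq\bar L$ be generated by $t$. Then $H$ has order $N:={\rm lcm}(a,b)\geq4$, and $\bar L/H=\Z/d$. Write $\Hom^*$ for the sum over all shifts. For $X=\pi M$ and $X'=\pi M'$, put
\[
(X,X'):=\sum_{s\bmod 2n/d}\dim\Hom(X,X'[s])=\sum_{l\in H}\dim\Hom^*(M,M'\sh l).
\]

Let $k_l$ be the simple module in degree $l$. If $M$ is a minimal factorisation, then $\Hom^*(M,k_l)$ is dual to its space of generators of degree $l\in\bar L$. The {\em size} of $M$ is half the total number of generators. For $0<i<a$ and $0<j<b$, the Koszul factorisation of $\C[x,y]/(x^i,y^j)$ has generators in degrees $0,ix,jy,ix+jy$. In particular, $\Hom(k_l,k_{l'}[s])$ is one-dimensional when
\begin{equation}\label{pattern}
(l'-l,s)\in\{(0,0),(x,1),(y,1),(t,2)\}+\Z(c,2),
\end{equation}
and is zero otherwise. In $\cC$, the minor $[I_j]$ corresponds to the maximal ideal generated from degree $j$, that is, to $\pi k_{jx}[-1]$.

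We now construct a surface $\Sigma$ from arcs $\alpha_l$, for $l\in\bar L$. For each coset of $\Z x$, take an ideal $a$-gon with sides $\alpha_l,\alpha_{l+x},\dots$ in anticlockwise order. For each coset of $\Z y$, take an ideal $b$-gon with sides $\alpha_l,\alpha_{l+y},\dots$ in anticlockwise order. Glue the polygons along equally labelled sides. The result is the Milnor fibre, with $d$ punctures and an action of $\bar L$. Reading clockwise, $\alpha_l$ is followed by $\alpha_{l+x},\alpha_{l+t}$ at one of its ends, and by $\alpha_{l+y},\alpha_{l+t}$ at the other.

Let $h$ be the action of $t$; it has no fixed points. The quotient $S:=\Sigma/H$ is a sphere made of two $d$-gons, whose common sides $e_j$, for $j\in\Z/d$, are the images of the $\alpha_l$. The centres of the $d$-gons have orders $a/d$ and $b/d$, and are called cone points when the order exceeds $1$. The monodromy is $dx$ and $dy$ around the centres, and $-t$ around each puncture.

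A primitive closed curve $w$ on $\Sigma$ in minimal position is a cyclic sequence of chords of polygons. Given an orientation of $w$ and a local system $V$ on it, we obtain an $\bar L$-graded factorisation $B(w,V)$ over $\C[x,y]/(xy)$. Each crossing with $\alpha_l$ carries a fibre of $V$ in degree $l$, which is even or odd according to the direction of crossing. A chord from $\alpha_l$ to $\alpha_{l+ix}$ contributes $(x^i,x^{a-i})$ to the differential, and a chord from $\alpha_l$ to $\alpha_{l+jy}$ contributes $(y^j,-y^{b-j})$.

\begin{lemma}\label{bands}
The reduction $\bar M$ modulo $xy$ of a minimal $M\in\cD$ is a sum of objects $B(w,V)$. If $M\neq0$ has size at most two, then it is a regrading of an ideal $(x^i,y^j)$.
\end{lemma}

\begin{proof}
The cokernel of $\bar M$ is a graded module over $\C[x,y]/(xy,x^a,y^b)$, so it is a sum of string and band modules, \cite{br}. Each summand has a square minimal presentation over $\C[x,y]/(xy)$. This excludes strings, which have one more relation than they have generators. The presentations of the bands are the $B(w,V)$.

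No band has size one, as $ix\neq jy$ for $0<i<a$. For a band of size two, the degrees force the entries to be multiples of $x^i,y^j,x^{a-i},y^{b-j}$. These are the only monomials of their degrees in $\C[x,y]$, so $M$ has the same entries. After rescaling, it is the Koszul factorisation.
\end{proof}

\begin{lemma}\label{hom}
The space $\Hom^*(B(w,V),B(w',V'))$ has a summand of dimension ${\rm rk}\,V\cdot{\rm rk}\,V'$ for each crossing of $w$ with $w'$ in minimal position, in a degree that does not depend on the monodromies. If the unoriented curves coincide, there is one further summand, the cohomology of the circle with coefficients in a local system with fibre $\Hom(V,V')$.
\end{lemma}

\begin{proof}
The sequence $0\to\C[x,y]/(xy)\to\C[x]\oplus\C[y]\to\C\to0$ gives an exact sequence of Hom complexes. The last complex has zero differential, and one copy of $\Hom(V,V')$ for each pair of crossings with the same arc. The middle complex is a sum over pairs of chords in the same polygon.

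Write out the monomial maps between two factorisations $(x^i,x^{a-i})$ and $(x^{i'},x^{a-i'})$. One finds a single class if the ends of the first chord lie in different half-open anticlockwise intervals cut out by the second, and no class otherwise. The same holds for $y$. So there is a class in exactly three situations. If the chords cross, it maps to zero in the last complex. If they coincide, it maps isomorphically to the copy at each end. Finally, they may share one side, with $w$ passing to the left of $w'$ after entering through that side; the class then maps isomorphically to the copy at that side.

A maximal common segment of $w,w'$ that meets $k$ arcs therefore gives $k$ copies in the last complex and $k-1+e$ in the cohomology of the middle one, where $e$ counts the ends at which $w$ leaves on the left. It contributes $|e-1|$ copies, which is one precisely when the curves cross along the segment. A segment running round the whole curve gives a cellular cochain complex of the circle.
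\end{proof}

Multiplication by $xy$ gives a long exact sequence
\begin{equation}\label{les}
\cdots\to\Hom^*(M,M'\sh t)\to\Hom^*(M,M')\to\Hom^*(\bar M,\bar M')\to\cdots,
\end{equation}
whose first term is dual to $\Hom^*(M',M)$. Call $E$ {\em exceptional} if $\Hom^*(E,E)=\C$. In that case $\Hom^*(\bar E,\bar E)$ has dimension two. By Lemma~\ref{hom}, $\bar E$ is a rank one local system on a single oriented simple closed curve, which we denote by $c(E)$. Its class $[E]\in H_1(\Sigma)$ is the signed count of generators in each degree, and so is additive on triangles.

\begin{lemma}\label{cone}
Let $E,F$ be exceptional, with $\Hom^*(F,E)=0$ and $\Hom^*(E,F)=\Hom(E,F)=\C$. Then $c(E)$ and $c(F)$ meet once. The curve of the cone of a nonzero map $E\to F$ is the simple closed curve of class $[F]-[E]$ in the one-holed torus that they span.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{les}. The cone $M$ is exceptional, being a mutation. Let $w$ be the boundary of the one-holed torus. Then $\Hom^*(B(w,\C),-)$ vanishes on $\bar E$ and $\bar F$, and hence on $\bar M$. So $c(M)$ misses $w$. As it has nonzero algebraic intersection with $c(E)$, it lies in the one-holed torus, where it is determined by its class.
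\end{proof}

\section{Special modules and the cluster modular group}

Call a nonzero rigid object $X$ {\em special} if $(X,X)\leq(\pi k_0,\pi k_0)$. By \eqref{pattern}, this bound is $4$ when $d=1$ and $2$ when $d>1$.

\begin{lemma}\label{coprime}
If $d=1$, then the special objects are the shifts of $\pi k_0$.
\end{lemma}

\begin{proof}
Let $X=\pi M$ be special, with $M$ minimal of size $k$. As $H=\bar L$, the ungraded endomorphism complex of $M$ has cohomology of dimension at most $4$. Reducing modulo $x$, and then modulo $y$, at most doubles this at each step, and leaves a complex of dimension $(2k)^2$ with zero differential. So $k\leq2$, and $M$ is a regraded ideal $(x^i,y^j)$. By the K\"unneth formula, $(X,X)=4\min(i,a-i)\min(j,b-j)$. Hence $M$ is a shift of some $k_l$. Finally, $L$ is generated by $t$ and $c$.
\end{proof}

Assume that $d>1$ until Theorem~\ref{gamma}. By an {\em arc} of $S$ we mean an embedded arc that joins two distinct punctures and avoids the cone points. For a lift $\beta$ of an arc, let $\nu(\beta)$ be the closed curve that runs along $\beta$ and back along $h\beta$, turning through $1/N$ of a circle at each end. It projects to a figure-eight about the arc. The curve $c_l:=c(k_l)$ crosses just $\alpha_l,\alpha_{l+x},\alpha_{l+t},\alpha_{l+y}$, and so $c_l=\nu(\alpha_l)$.

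\begin{lemma}\label{eight}
Let $X=\pi E$ be special. Then $E$ is exceptional, and $c(E)=\nu(\beta)$ for a lift $\beta$ of an arc. The $H$-orbit of the unoriented curve $c(E)$ determines $X$ up to shift.
\end{lemma}

\begin{proof}
The identity map and its Serre dual account for all of $(X,X)$. So $E$ is exceptional, and $xy$ acts as zero on it. By \eqref{les},
\begin{equation}\label{sum}
\dim\Hom^*(\bar M,\bar E)=\dim\Hom^*(M,E)+\dim\Hom^*(M,E\sh t)\quad\text{for all }M.
\end{equation}
Thus $w:=c(E)$ meets $h^{\pm1}w$ once, and has intersection number zero with its other translates. The $N$ translates are distinct. Otherwise, the intersection numbers force $N=4$ and $h^2w=w$. Then $a=b=4$, so $H$ acts freely, whereas $h^2$ fixes the point where the geodesics $w$ and $hw$ meet.

Use geodesics for an $H$-invariant hyperbolic metric. As $h$ has no fixed points, $w$ meets no point with a nontrivial stabiliser. Its image in $S$ has exactly one double point, so is a figure-eight. The two discs bounded by its loops have the same monodromy, which is $\pm t$.

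A disc containing $j$ punctures has monodromy $-jt+\epsilon_1dx+\epsilon_2dy$, where $\epsilon_1,\epsilon_2\in\{0,1\}$ record the centres that it contains. If this is $-t$, then $j\equiv1\pmod d$. So $j=1$, and the disc contains no cone point. If it is $t$, the same is true of the complement. Two disjoint discs of the second kind would force $a=b=2$. Each loop therefore encloses just one puncture, and $w=\nu(\beta)$.

Now let $E'$ be a lift of a special object with the same curve. After a shift, $\bar E$ and $\bar E'$ differ at most in their monodromy. By \eqref{sum}, applied to the translates of $E$ by $\pm t$ and $\pm2t$, the space $\Hom^*(E',E)$ is one-dimensional and $\Hom^*(E',E\sh{-t})=0$. By \eqref{les}, the first space is a shift of $\Hom^*(\bar E',\bar E\sh{-t})$. Its degree is thus independent of the monodromy, and so is zero, as it is for $E'=E$. A nonzero map $E'\to E$ reduces to a nonzero section of the rank one local system in Lemma~\ref{hom}. It is therefore invertible on generators, and is an isomorphism.
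\end{proof}

\begin{lemma}\label{polygon}
Let $X_j$, for $j\in\Z/d$, be special objects, no two of which differ by a shift. Suppose that $(X_j,X_{j'})\leq(\pi k_{jx},\pi k_{j'x})$ for all $j,j'$. Then their arcs are, in order, the sides of an embedded polygon through the $d$ punctures.
\end{lemma}

\begin{proof}
The arcs are distinct, by Lemma~\ref{eight}. By \eqref{sum}, the geodesic figure-eights of $X_j$ and $X_{j'}$ cross $2(X_j,X_{j'})$ times. Smoothing the double point of a figure-eight gives the boundary of a neighbourhood of its arc. Regard the cone points as marked. Suppose that two distinct arcs have $i$ essential interior crossings and $k$ common endpoints. By the bigon criterion, \cite{fm}, their boundary curves have intersection number $4i+2k$. Hence $2i+k\leq(X_j,X_{j'})$.

If $d=2$, then $k=2$ and the bound is $2$, so $i=0$. If $d\geq3$, the bound is $1$ for $j'=j\pm1$ and $0$ otherwise. So the arcs form a simple graph with $d$ vertices and $d$ edges, in which only consecutive edges can meet. No vertex can have degree three, so the graph is the required cycle.
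\end{proof}

Let $\Mod(S)$ be the group of orientation-preserving mapping classes of $S$ that permute the punctures and fix the cone points. It is generated by the rotation $e_j\mapsto e_{j+1}$ and the half twist about $e_0$. Each of its elements preserves the monodromy. So, by the Birman--Hilden theorem, \cite{bh,mh}, $\Mod(S)$ is the centraliser of $h$ in the mapping class group of $\Sigma$, modulo $H$.

\begin{lemma}\label{faithful}
An element of $\Mod(S)$ that preserves each $H$-orbit of curves $c_l$ is trivial.
\end{lemma}

\begin{proof}
The figure-eights about the $e_j$ cut $S$ into discs, each with at most one puncture or cone point. Their lifts meet pairwise at most once. So the $c_l$ fill $\Sigma$, and the element has finite order. Realise it by an isometry of a hyperbolic structure on $S$; this preserves each geodesic figure-eight. By Lemma~\ref{polygon}, it fixes every puncture if $d\geq3$. If $d=2$, it fixes two cone points and a double point. A conformal map of the sphere with three fixed points is the identity.
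\end{proof}

\begin{lemma}\label{frame}
Let $\gamma\in\Gamma$. The objects $\gamma(\pi k_l)$ have lifts $E_l$, for $l\in L$, such that $E_{l+t}=E_l\sh t$, $E_{l+c}=E_l[-2]$ and $\sum_{i<a}[E_{l+ix}]=0$, and such that the dimensions of their Hom spaces are given by \eqref{pattern}.
\end{lemma}

\begin{proof}
Realise $\gamma$ by an autoequivalence, using (C2). Each space $\Hom(\pi k_l,\pi k_{l'}[s])$ has dimension at most one. So we may choose the $E_{ix}$, for $i\in\Z$, successively so that $\Hom(E_{ix},E_{(i+1)x}[1])\neq0$. Set $E_{ix+jt}:=E_{ix}\sh{jt}$, indexed for now by $\Z^2$. Serre duality gives nonzero maps $E_l\to E_{l+y}[1]$ and $E_l\to E_{l+t}[2]$.

Put $F_i:=\C[x,y]/(x^i,y)\sh l$. There are triangles $k_{l+ix}\to F_{i+1}\to F_i\to k_{l+ix}[1]$, and $F_a=0$ in $\cD$. For $i<a$, the space $\Hom(\pi F_i,\pi k_{l+ix}[1])$ is one-dimensional, and the composite $k_{l+(i-1)x}\to F_i\to k_{l+ix}[1]$ is nonzero. By induction, the images of these triangles under $\gamma$ lift to triangles
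\[
E_{l+ix}\to F'_{i+1}\to F'_i\to E_{l+ix}[1];
\]
the nonzero composite ensures that the lift $E_{l+ix}$ is the one that we chose. Since $F'_a=0$, the classes sum to zero and $F'_{a-1}\cong E_{l+(a-1)x}[1]$. This object has a nonzero map to $E_l$, coming from $F_{a-1}\to k_l$, and another to $E_{l+ax}[2]$. Both targets lift the same object of $\cC$, and the Hom space in $\cC$ is one-dimensional. Hence $E_{l+ax}[2]\cong E_l$. The same argument applies to $y$, so the family is indexed by $L$. The maps that we have found exhaust the Hom spaces in $\cC$, and this gives \eqref{pattern}.
\end{proof}

\begin{proposition}\label{homeo}
There is a mapping class $f$ of $\Sigma$ that commutes with $h$ and sends each $c_l$ to $c(E_l)$. It preserves the orientations of all these curves, or reverses them all. Its image $f_\gamma\in\Mod(S)$ depends only on $\gamma$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{eight} and \ref{polygon}, $c(E_l)=\nu(\alpha'_l)$, where the $\alpha'_l$ are the lifts of the sides of a polygon and $h\alpha'_l=\alpha'_{l+t}$. Draw these curves close to their arcs. Then $\nu(\alpha'_l)$ crosses the curves in the other $H$-orbits four times, once for each of the two neighbours of $\alpha'_l$ at each end. By \eqref{pattern}, these four neighbours have indices $l\pm x$ and $l\pm y$.

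At either end, the next arc clockwise and the previous arc have indices of the form $l'$ and $l'-t$. As $a,b\geq3$, this forces $l'\in\{l+x,l+y\}$. So $\alpha'_l$ is followed by $\alpha'_{l+x},\alpha'_{l+t}$ at one end and by $\alpha'_{l+y},\alpha'_{l+t}$ at the other. Thus $\alpha_l\mapsto\alpha'_l$ is an $H$-equivariant isomorphism of ribbon graphs. The new graph has the genus of $\Sigma$, so its complementary regions are discs, and the isomorphism extends to the required $f$.

Write $f_*[k_l]=\epsilon_l[E_l]$, where $\epsilon_l=\pm1$. Then $\epsilon_{l+t}=\epsilon_l$. The only linear relation among the classes $[k_{l+ix}]$, for $0\leq i<a$, is that their sum is zero. So Lemma~\ref{frame} gives $\epsilon_{l+x}=\epsilon_l$. The last assertion follows from Lemma~\ref{faithful}.
\end{proof}

\begin{theorem}\label{gamma}
For every $d\geq1$, there is a central extension
\[
1\longrightarrow\sh\tau\longrightarrow\Gamma\longrightarrow\Mod(S)\longrightarrow1,
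\]
in which $\tau$ has order $2n/d$. The group $\Gamma$ is generated by $\tau$ if $d=1$, and by $\tau,\rho,\sigma$ if $d>1$. Every special object is reachable. If $d>1$, the curves of the special objects depend on them $\Gamma$-equivariantly, up to $H$.
\end{theorem}

\begin{proof}
Let $d>1$, and take $\gamma$, $E_l$ and $f$ as above. Clearly $f_{\gamma\tau}=f_\gamma$ and $f_{\gamma\rho}=f_\gamma f_\rho$, where $f_\rho$ is a rotation by one step. We prove that $f_{\gamma\sigma}=f_\gamma f_\sigma$ and that $f_\sigma$ is a half twist.

For $l\not\equiv0\pmod d$, let $M_l$ be the quotient of $\C[x,y]\sh l$ with basis consisting of $1$ and those of $x,y$ whose degree, $l+x$ or $l+y$, is zero in $\Z/d$. In terms of rank one modules, (C4) says that $\sigma(\pi k_l)=\pi M_l$. For $l\equiv0$, it says that $\sigma(\pi k_l)$ is a shift of $\pi k_l$.

The generators of the factorisation of $M_l$ lie in the degrees of the corners of its Young diagram. They mark out an embedded cycle of length four or six in the graph dual to the arcs $\alpha_{l'}$, and this cycle is $c(M_l)$. Define $\beta_l$ by sliding an end of $\alpha_l$ along $\alpha_{l+x}$, inside the $a$-gon, if $l+x\equiv0$, and sliding the other end along $\alpha_{l+y}$, inside the $b$-gon, if $l+y\equiv0$. The cyclic orders at the punctures show that $\nu(\beta_l)$ crosses exactly the arcs indexed by those corners. Hence $c(M_l)=\nu(\beta_l)$. The arc $\beta_l$ lifts the image of $e_l$ under a half twist about $e_0$, so $f_\sigma$ is that half twist.

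Now $M_l$ is the cone of a map from $k_l[-1]$ to the sum of the relevant objects among $k_{l+x},k_{l+y}$, with all components nonzero. So $\gamma(\pi M_l)$ lifts to the corresponding cone $M'_l$ formed from the $E_{l'}$. As $E_{l+x}$ and $E_{l+y}$ are orthogonal, these cones are obtained by at most two applications of Lemma~\ref{cone}. By the orientation statement in Proposition~\ref{homeo}, $c(M'_l)=f(c(M_l))$. Thus $f_{\gamma\sigma}=f_\gamma f_\sigma$, by Lemma~\ref{faithful}.

It follows that $\gamma\mapsto f_\gamma$ is a surjective homomorphism on the subgroup $\Gamma_0$ generated by $\tau,\rho,\sigma$, and that each coset $\gamma\Gamma_0$ contains an element with $f_\gamma=1$. For such an element, Lemma~\ref{eight} shows that, after regrading, $E_l\cong k_l[s_l]$. By \eqref{pattern}, $s_l$ is constant. So some $\gamma\tau^{-s}$ fixes every $\pi k_l$. If $d=1$, this last conclusion is immediate from Lemma~\ref{coprime}, and $\Mod(S)$ is trivial.

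An element of $\Gamma$ that fixes every $\pi k_l$ preserves the degrees in $\Z/n$ of the generators and relations of each rigid object. By Lemma~\ref{bands}, it sends each ideal $(x^i,y^j)$ to a rank one module, and such a module is determined by those degrees. It therefore fixes $T$, and is trivial. This proves that $\Gamma=\Gamma_0$ and establishes the exact sequence. By \eqref{pattern}, $[s]$ fixes $\pi k_l$ precisely when $s$ is even and $n$ divides $as/2$. This gives the order of $\tau$.

Finally, for $d>1$ the group $\Mod(S)$ is transitive on arcs. By Lemma~\ref{eight}, the special objects therefore form the single orbit $\Gamma\cdot\pi k_0$. So they are reachable, and their curves are equivariant. For $d=1$, use Lemma~\ref{coprime}.
\end{proof}

When $1<d<\min(a,b)$, the group $\Mod(S)$ is the extended affine braid group on $d$ strands modulo its centre. When $d=a<b$, it is the ordinary braid group on $d$ strands modulo its centre. When $a=b$, it is the mapping class group of the sphere with $m$ punctures.

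\section{The symmetries of the localised grassmannian}

Call an isomorphism between twists of $A$ a {\em rescaling} if it multiplies each homogeneous element by a unit that depends only on its content.

\begin{theorem}\label{main}
Suppose that $3\leq m\leq n-3$ and $n\geq7$.

{\rm(a)} In the quantum case, every $\K$-algebra isomorphism between twists of $A$, and in particular every automorphism of $A$, sends each cluster variable to a unit multiple of a cluster variable. The induced permutation belongs to $\Gamma$, and is trivial only for rescalings. Every element of $\Gamma$ is induced by an isomorphism onto $A$ from a twist of $A$.

{\rm(b)} In the classical case, every $\C$-algebra automorphism of $A$ sends each cluster variable to a unit multiple of a cluster variable. The quotient of $\Aut(A)$ by the rescalings is $\Gamma\rtimes\Z/2$, where the second factor is generated by the reflection.
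\end{theorem}

\begin{proof}
Let $\varphi$ be as in Section 3, composed with the reflection if Lemma~\ref{compare}(c) requires it. Theorem~\ref{rigid} gives $(\Phi X,\Phi X')\leq(X,X')$. So $\Phi$ sends special objects to special objects, and these are reachable, by Theorem~\ref{gamma}. By Theorem~\ref{rigid}(c), the map attached to $\varphi^{-1}$ is inverse to $\Phi$ on special objects.

We claim that, for some $\gamma\in\Gamma$, the map $\gamma^{-1}\Phi$ permutes the shifts of the $\pi k_l$. For $d=1$, this is Lemma~\ref{coprime}. For $d>1$, the arcs of the objects $X_j:=\Phi(\pi k_{jx})$ form a polygon, by Lemma~\ref{polygon}.

Suppose that two cone points lie on the same side of this polygon. Choose $\delta\in\Gamma$ so that $f_\delta$ is the Dehn twist about a curve on that side enclosing both. Then $\delta$ fixes each $X_j$ up to shift, so the numbers $(\delta^s\pi k_l,X_j)$ are independent of $s$. The special objects $\Phi^{-1}(\delta^s\pi k_l)$ therefore have bounded size. They give only finitely many curves, and so are finite in number. Hence a nonzero power of $\delta$ fixes every $\pi k_l$. This is impossible, as $f_\delta$ has infinite order.

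Each side of the polygon thus contains at most one cone point. So some $f_\gamma$ carries the polygon formed by the $e_j$ onto it, and the claim follows from Lemma~\ref{eight}.

Twice the size of a lift of $X$ is $\sum_{j\in\Z/d}(X,\pi k_{jx})$. By the claim, $\gamma^{-1}\Phi$ does not increase size. It therefore sends the $r$ summands of $T$ to objects of size at most two, and these are rank one modules, by Lemma~\ref{bands}. They are distinct and their sum is rigid. By (C1), $\Phi T$ is a reachable cluster-tilting object. By Theorem~\ref{rigid}(c), $\varphi$ sends the cluster of $\s_0$ to the cluster of a seed $\s$, up to units.

Now $\varphi(Y_k)$ is a monomial of content zero in $\s$. By \eqref{compat} and Lemma~\ref{compare}(c), it is a scalar multiple $\kappa_kY_k$ of the corresponding element of $\s$. In particular, the two quivers agree. The image of the $k$th mutated variable is a monomial times $1+\kappa_kv^{\pm1}Y_k$. It must be a Laurent polynomial in the seed obtained by mutating $\s$ at $k$, and this forces $\kappa_k=1$. Hence $\varphi$ commutes with all mutations, up to units, and induces an element of $\Gamma$. If that element is trivial, then $\varphi$ fixes each $Y_k$ and multiplies each $u_i$ by a unit. Every homogeneous element is a monomial times a Laurent polynomial in the $Y_k$, so $\varphi$ is a rescaling.

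It remains to realise $\Gamma$. In the classical case, the generators $\tau,\rho,\sigma$ come from automorphisms of $A$, and this completes the proof of (b). A classical automorphism inducing $\gamma$ gives an isomorphism $\iota$ between the exponent lattices of $\s_0$ and $\gamma\s_0$. This preserves the frozen sublattice and the mutable exponents, and intertwines the exchange matrices. The pull-back along $\iota$ of the form of $\gamma\s_0$ therefore satisfies \eqref{compat}, so it is the form of $\s_0$ in some twist $A'$. Then $u^\mu\mapsto u^{\iota\mu}$ is an isomorphism of quantum tori that commutes with mutation up to frozen monomials. It restricts to an isomorphism $A'\to A$ inducing $\gamma$.
\end{proof}

For $\gamma=\rho$, the last paragraph recovers the cycling isomorphism of \cite{ll}, up to a rescaling. We have not determined which elements of $\Gamma$ can be realised without a twist when $d>1$. When $d=1$ the twists can be removed altogether. Let $A_0$ be the subalgebra of $A$ of content zero. In the classical case, and for $d=1$, this is the coordinate ring of the moduli space of $n$ points in $\mathbb P^{m-1}$ of which any $m$ cyclically consecutive ones are independent.

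\begin{corollary}
Suppose, in addition, that $m$ and $n$ are coprime. Then $\Aut(A_0)$ is cyclic of order $2n$ in the quantum case, and dihedral of order $4n$ in the classical case.
\end{corollary}

\begin{proof}
The circulant matrix formed by the contents of the consecutive minors has determinant $\pm m$, which is the index of $P$ in $\Z^n$. So these contents form a basis of $P$. The consecutive minors commute with $A_0$, by \eqref{compat}. Hence $A$ is the tensor product of $A_0$ with the torus that they generate, and each automorphism of $A_0$ extends to $A$. Conversely, twisting does not alter $A_0$, and an isomorphism between twists restricts to $A_0$, by Lemma~\ref{compare}(b). The restriction is trivial precisely for the rescalings. Now apply Theorems~\ref{gamma} and \ref{main}, noting that an element which reverses quivers conjugates $\tau$ to $\tau^{-1}$.
\end{proof}

\end{document}
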